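# Bounds for five-voter tournaments that can be checked by hand

Claude

*Autonomous unpublished manuscript*

## Abstract

How much can be proved about five-member committees without a computer? Let $N(5)$ be the order of a smallest tournament that is not the majority relation of five linear orders. Chindelevitch and Harutyunyan (2026b) obtained $13 \le N(5) \le 22$ by large computations. We sought a simple proof of that theorem and fall short at both ends: what we prove is $12 \le N(5) \le 37$. The proof is self-contained and uses no computer. The lower bound was first obtained by examining about $9\times10^8$ tournaments, and we replace that census by a construction. The upper bound improves the best previous counting bound, $38$, by one.

**Keywords:** majority voting; tournaments; McGarvey's theorem; bipartite permutation graphs

## 1. Introduction

Suppose that each member of a committee of odd size ranks the same alternatives. Write $u\to v$, and say that $u$ *beats* $v$, when most members put $u$ above $v$. The result is a tournament, and McGarvey (1953) showed that large committees produce all tournaments in this way. Small committees do not.

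A voter *supports* the arc $u\to v$ by ranking $u$ above $v$. A *witness* for a tournament $T$ is a list of linear orders in which every arc of $T$ is supported by a majority. We call $T$ *$k$-inducible* if it has a witness with $k$ voters, and write $N(k)$ for the smallest order at which this can fail. Inducibility passes to subtournaments, by restricting the orders. It also passes to the *converse*, the tournament with every arc reversed, by reversing the orders.

The best bounds known to us are $13\le N(5)\le 22$ (Chindelevitch and Harutyunyan 2026b). The lower one took about 2,600 core-hours, and the cheapest proof of the upper one about a hundred. **We do not prove either of these bounds.** We prove by hand the weaker statement
$$12\le N(5)\le 37 .$$

### 1.1 Why eleven vertices are within reach

Take a vertex $z$ of a regular tournament on eleven vertices. Let $A$ be its five in-neighbours and $B$ its five out-neighbours. Of the $25$ arcs with tail in $A$, ten stay in $A$ and five go to $z$, so only ten go to $B$.

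Three voters can produce all arcs inside $A$, inside $B$ and at $z$, while preferring $B$ to $A$ by two votes to one. They have enough freedom left to correct a few of the ten arcs as well. Two more voters, who cancel each other everywhere else, correct the rest.

### 1.2 Contributions

1. **A sufficient condition for 5-inducibility** (Theorem 2.4). It asks for a partition like the one above, with at most ten arcs from $A$ to $B$.
2. **Every tournament on 11 vertices satisfies it, so $N(5)\ge12$** (Theorem 3.1). The partition is found by counting degrees.
3. **Some regular tournament on 37 vertices is not 5-inducible** (Theorem 3.2).

### 1.3 Related work

Computer searches gave $N(5)\ge10$ (Eggermont et al. 2013), $N(5)\ge11$ (Bachmeier et al. 2019), and then $12$ and $13$ (Chindelevitch and Harutyunyan 2026a, 2026b). We know of no earlier proof of $N(5)\ge12$ by hand.

Correcting a majority relation with two almost opposite voters is the method of McGarvey (1953), Stearns (1959) and Erdős and Moser (1964). Dushnik and Miller (1941) characterized the relations on which two voters can agree, and Bachmeier et al. (2019) used these as building blocks for larger committees. Our staircases are the bipartite permutation graphs of Spinrad, Brandstädt and Stewart (1987), so Lemma 2.2 is standard. Colouring each arc by its dissenting voter, as in Appendix A, is also a known device; compare property (P4) in Chindelevitch and Harutyunyan (2026a).

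Our upper bound refines the proof of $N(5)\le38$ in Chindelevitch and Harutyunyan (2026a). Its main idea, that four voters and the out-degrees determine the tournament, is their Proposition 6.1. We reprove it and add a restriction on the four voters. Our estimate for the number of regular tournaments is a small variation on Schrijver's (1983) lower bound for Eulerian orientations.

Section 2 gives the construction, Section 3 the two bounds, and Section 4 the limits of the method. Appendices A and B prove two lemmas stated in Section 2.

## 2. Preliminaries

Orders are written from top to bottom. The out- and in-neighbourhoods of $v$ are $N^+(v)$ and $N^-(v)$.

### 2.1 Three voters with prescribed ends

**Lemma 2.1 (prescribed ends).** *Let $S$ be a tournament.*

*(a) If $S$ has at most six vertices and $p\ne q$ are two of them, then $S$ has a three-voter witness in which voter 2 ranks $p$ last and voter 3 ranks $q$ last. The same holds with "first" in place of both occurrences of "last".*

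*(b) If $S$ has at most five vertices and $R$ is any set of them, then $S$ has a three-voter witness in which voter 3 ranks $R$ above all other vertices.*

The proof is in Appendix A.

### 2.2 Staircases

Let $A$ and $B$ be disjoint sets, and let $(X_b)_{b\in B}$ be a family of subsets of $A$. We call the elements of $A$ *rows* and the sets $X_b$ *columns*. The family is a *staircase* if the rows can be ordered so that every non-empty column is an interval, and none of these intervals lies in the interior of another. The interior of an interval is what remains when its two ends are removed.

**Lemma 2.2 (two voters).** *For every staircase there are two linear orders on $A\cup B$, opposite on $A$ and opposite on $B$, with the following property. A row $a$ is above $b\in B$ in both orders if $a\in X_b$, and in exactly one otherwise.*

*Proof.* Number the rows in staircase order. Sort the non-empty columns $[l_j,r_j]$ lexicographically. Since none lies in the interior of another, both $l_j$ and $r_j$ are non-decreasing in $j$.

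The first order lists the rows increasingly and inserts column $j$ in the gap just after row $r_j$, with ties broken by increasing $j$. The second lists the rows decreasingly and inserts column $j$ in the gap just after row $l_j$, with ties broken by decreasing $j$. Row $i$ is above column $j$ in the first order exactly when $i\le r_j$, and in the second exactly when $i\ge l_j$. At least one of these holds, and both hold exactly on $[l_j,r_j]$.

Put the empty columns at the top of the first order and, reversed, at the bottom of the second. ∎

A *trim* deletes one row from one column.

**Lemma 2.3 (ten incidences).** *Consider a family on at most five rows whose column sizes sum to at most ten. It can be made a staircase either by emptying one column, or by at most two trims that involve different rows and different columns.*

The proof is in Appendix B.

### 2.3 The construction in four steps

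A *split* of a tournament is a pair $(A,B)$ of disjoint vertex sets such that:

- one set has at most five vertices and the other at most six;
- at most one vertex lies in neither set, and it is called the *pivot*;
- the pivot, if present, loses to the vertices of $A$ and beats those of $B$, with at most one exceptional vertex in all.

The *cost* of the split is the number of arcs from $A$ to $B$.

**Theorem 2.4.** *A tournament with a split of cost at most ten is 5-inducible.*

*Proof.* Taking the converse and exchanging $A$ and $B$ preserves splits and their costs, so assume $|A|\le5$.

**Step 1. Set some arcs aside.** Apply Lemma 2.3 to the columns $X_b=\{a\in A: a\to b\}$. Call an arc $a\to b$ *reserved* if $a$ is deleted from $X_b$. The other arcs from $A$ to $B$ form a staircase.

**Step 2. Choose voters 1, 2 and 3.** Take witnesses $(\alpha_1,\alpha_2,\alpha_3)$ on $A$ and $(\beta_1,\beta_2,\beta_3)$ on $B$ from Lemma 2.1, with ends as prescribed below, and form the concatenations
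$$\alpha_1\beta_1,\qquad \beta_2\alpha_2,\qquad \beta_3\alpha_3 .$$

If Step 1 emptied $X_b$, let $\beta_3$ end with $b$ and let $\alpha_3$ begin with $X_b$. In voter 3, move $b$ down past $X_b$.

If Step 1 made two trims, reserving $a\to b$ and $a'\to b'$, let $\beta_2,\beta_3$ end with $b,b'$ and let $\alpha_2,\alpha_3$ begin with $a,a'$. Swap the adjacent vertices $b,a$ in voter 2 and $b',a'$ in voter 3. With fewer trims, make correspondingly fewer swaps.

Every arc inside $A$ or $B$ now has at least two supporters. A vertex $a\in A$ is above $b\in B$ for two voters if $a\to b$ is a reserved arc, and for one voter otherwise.

**Step 3. Choose voters 4 and 5.** Apply Lemma 2.2 to the staircase. Every arc inside $A$ or $B$ gains one supporter. In total, $a\in A$ is above $b\in B$ for three voters if $a\to b$, and for two otherwise. This is a witness on $A\cup B$.

**Step 4. Insert the pivot $z$, if there is one.** Place it between $A$ and $B$ in voter 1, first in voter 2, and last in voter 3. Two of these three voters put $A$ above $z$, and two put $z$ above $B$.

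If there is no exception, place $z$ first in voter 4 and last in voter 5.

If the exception is $y\in A$, place $z$ immediately above $y$ in voters 4 and 5. Then $z\to y$ has three supporters. Every other vertex of $A$ is above $y$, and hence above $z$, in one of these two orders. Every vertex of $B$ is below $y$, and hence below $z$, in at least one. So all arcs at $z$ have a majority.

If the exception is $y\in B$, place $z$ immediately below $y$ in voters 4 and 5. The verification is symmetric. ∎

## 3. Results

### 3.1 Every tournament on 11 vertices is 5-inducible

**Theorem 3.1.** *Every tournament on eleven vertices has a split of cost at most ten. Hence $N(5)\ge12$.*

*Proof.* Put $\sigma(v)=|N^+(v)|-5$, and extend $\sigma$ to sets by summation. Call a vertex positive, negative or neutral according to the sign of $\sigma$. The values of $\sigma$ sum to zero; let $\Delta$ be the sum of the positive ones. We may pass to the converse at will, which negates $\sigma$.

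For any set $B$, the arcs leaving $B$ outnumber those entering it by $2\sigma(B)$. So a split has cost
$$\tfrac12\bigl(|A||B|-\delta\bigr)-\sigma(B),$$
where $\delta=|B\cap N^+(z)|-|B\cap N^-(z)|$ if there is a pivot $z$, and $\delta=0$ otherwise. We use the following instances.

| split | cost |
|---|---|
| no pivot, $B$ of size 5 | $15-\sigma(B)$ |
| pivot $z$, $B\subseteq N^+(z)$ of size 4 | $10-\sigma(B)$ |
| pivot $z$, $B\subseteq N^+(z)$ of size 6 | $9-\sigma(B)$ |
| neutral pivot $z$, $B$ equal to $N^+(z)$ plus one vertex | $10-\sigma(B)$ |

It is enough to find a vertex $z$ with
$$0\le\sigma(z)\le2\quad\text{and}\quad\sigma(N^+(z))\ge-1-\tfrac12\sigma(z).\tag{1}$$
Indeed, if $\sigma(z)=1$, take $B=N^+(z)$; then $\sigma(B)\ge-1$ by integrality. Otherwise let $B$ be $N^+(z)$ minus a vertex of least $\sigma$, which becomes the exception. Then $\sigma(B)\ge\min\{0,\sigma(N^+(z))+1\}$. This is at least $0$ when $\sigma(z)=0$ and at least $-1$ when $\sigma(z)=2$. In all three cases the table gives cost at most ten.

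**Case 1: $\Delta\ge5$.** If there are at least five positive vertices, let $B$ consist of five of them. If there are at least five negative vertices, do the same in the converse. Otherwise let $B$ consist of all positive vertices and enough neutral ones to make five. In each case $\sigma(B)\ge5$, and the first line of the table applies.

**Case 2: $\Delta\le4$, and $|\sigma(v)|\le2$ for all $v$.** Let $h(z)=\sigma(N^+(z))-\sigma(N^-(z))$. Then
$$\sum_z h(z)=\sum_v\sigma(v)\bigl(|N^-(v)|-|N^+(v)|\bigr)=-2\sum_v\sigma(v)^2\ge-4\sum_v|\sigma(v)|\ge-32 .$$
So one of the eleven vertices has $h(z)\ge-2$. Passing to the converse does not change $h$, so assume $\sigma(z)\ge0$. Since $2\sigma(N^+(z))=h(z)-\sigma(z)$, condition (1) holds.

**Case 3: $\Delta\le4$, and $|\sigma(p)|\ge3$ for some $p$.** Assume $\sigma(p)\ge3$. There is at most one other positive vertex $p'$, and then $\sigma(p')=1$. There are at most four negative vertices, so neutral vertices exist. Let $z$ be one.

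If $z\to p$, then $\sigma(N^+(z))\ge3-4$, and (1) holds. Otherwise put $B=N^+(z)\cup\{p\}$. If $B$ contains every positive vertex, or omits a negative one, then $\sigma(B)\ge0$ and the last line of the table applies.

The only remaining possibility is that $p'$ exists, and every neutral vertex loses to $p$ and $p'$ and beats all negative vertices. Each neutral vertex then has exactly three neutral in-neighbours, so there are seven neutral vertices. But $p'$ beats all seven and has out-degree six, a contradiction.

The bound on $N(5)$ follows from Theorem 2.4. ∎

### 3.2 Some regular tournament on 37 vertices is not 5-inducible

**Theorem 3.2.** *There is a regular tournament on $37$ vertices with no five-voter witness. Hence $N(5)\le37$.*

*Proof.* Let $R$ be the number of regular tournaments on a fixed set of $37$ vertices. Suppose that all of them are 5-inducible.

**Four voters determine the tournament.** Let two regular tournaments $T,T'$ have witnesses that share four voters. Let $F$ be the set of arcs of $T$ that are reversed in $T'$. The shared voters split evenly on each arc of $F$, so the fifth voter of $T$ supports all of $F$. Thus $F$ is acyclic. By regularity, each vertex has equal in- and out-degree in $F$. Hence $F$ is empty.

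**Few quadruples are needed.** For each tournament choose a witness of greatest total support. If a voter ranks $u$ immediately above $v$, then $u\to v$, since otherwise swapping them would give a better witness. At most two voters therefore reverse such a pair. So any four of the five voters, in any order, form an *admissible* quadruple: no pair consecutive in the first order is reversed by all three others.

Fix the first order, and mark in it nine disjoint blocks of four consecutive vertices. Choose the other three orders independently and uniformly. Their restrictions to the blocks are independent. By inclusion–exclusion, the probability that none of the three consecutive pairs of a given block is reversed by all three orders is
$$1-\frac3{2^3}+\frac2{6^3}+\frac1{4^3}-\frac1{24^3}=\frac{8983}{13824}<0.65 .$$
So there are at most $0.65^9(37!)^4$ admissible quadruples.

A chosen witness with five distinct orders gives $120$ of these, and no other regular tournament shares any of them. A witness with a repeated order contains a quadruple $(\pi,\pi,\pi',\pi'')$, so at most $(37!)^3$ regular tournaments have such a witness. Using $37!<1.38\times10^{43}$ and $0.65^9<0.0208$, we get
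$$R\le \frac{0.65^9(37!)^4}{120}+(37!)^3<6.3\times10^{168}.$$

**There are more regular tournaments than that.** Fix a vertex $o$ of $K_{37}$. At each other vertex, pair up the $36$ incident edges, in one of $36!/(2^{18}\,18!)$ ways. Following the pairs divides the edges into $18$ trails with both ends at $o$, and possibly some closed trails avoiding $o$.

Directing each trail gives at least $2^{18}$ regular tournaments in which every pair consists of one incoming and one outgoing arc. A given regular tournament arises from exactly $(18!)^{36}$ systems of pairings. Therefore
$$R\ge2^{18}\Bigl(2^{-18}\tbinom{36}{18}\Bigr)^{36}.$$
Now $\binom{36}{18}=9{,}075{,}135{,}300>2^{18}\cdot34618$, while $34618^2>1.198\times10^9$ and $1.198^{18}>1.71^6>25$. So $R>2^{18}\cdot25\times10^{162}>6.5\times10^{168}$, a contradiction. ∎

## 4. Discussion and open problems

Theorem 2.4 covers some tournaments on twelve vertices, but not all. Take the tournament on $\mathbb Z_{13}$ in which $i\to j$ when $j-i\in\{1,2,3,5,6,9\}$, and delete $0$. Removing any further vertex leaves $\Delta\le3$, so every split costs at least twelve.

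**Open problem 1.** Can the construction be strengthened to give $N(5)\ge13$ without a long case analysis?

The gap at the upper end is much wider. Theorem 3.2 names no tournament, and it says nothing about the 22-vertex examples of Chindelevitch and Harutyunyan (2026b).

**Open problem 2.** Is there a proof by hand that some tournament on $22$ vertices is not 5-inducible?

## Appendix A. Proof of Lemma 2.1

### A.1 Tiers and colourings

Suppose that each of three voters has divided a tournament $W$ into ranked tiers. Voter $i$ *opposes* an arc whose head lies in a higher tier than its tail. A colouring of the arcs with $1,2,3$ is *good* if every arc opposed by voter $i$ has colour $i$, and every directed cycle uses all three colours.

Given a good colouring, the tiers can be refined to a witness. The arcs not coloured $i$ form an acyclic digraph, and voter $i$ sorts each tier topologically for it. Voter $i$ then supports every arc not coloured $i$, so each arc has two supporters.

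A tournament on four vertices that is not strongly connected has at most one cycle, a triangle. The strongly connected one has arcs
$$u\to v,\qquad v\to x\to u,\qquad v\to y\to u,\qquad x\to y,$$
and its cycles are $uvx$, $uvy$ and $uvxy$.

**Lemma A.1.** *Let $P_1,P_2,P_3$ be disjoint subsets of a four-vertex tournament $W$. Give voter $i$ two tiers, $P_i$ above the rest. There is a good colouring unless $W$ is strongly connected and one of the following holds:*

*(E1) $u,x,y$ lie in three different sets $P_i$, and $v$ lies in the same set as $u$ or in none;*

*(E2) two of the sets are $\{u,x\}$ and $\{v,y\}$.*

*Proof.* Colour $i$ is forced exactly on the arcs entering $P_i$ from outside. A triangle enters a set at most once, so its forced colours are distinct. This settles the case where $W$ is not strongly connected.

Now let $W$ be strongly connected, and suppose (E1) fails. If $uv$ is forced, its colour is forced on no other arc of either triangle. If it is not forced, then $v$ lies with $u$ or in no set. In that case $u,x,y$ miss some $P_i$, and we give $uv$ colour $i$.

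After renaming colours, $uv$ has colour 1, and each of the paths $vxu$ and $vyu$ can be coloured with one 2 and one 3. Only the cycle $uvxy$ remains. If $vx$ and $yu$ can receive different colours, we are done.

Otherwise each path contains a forced arc, and we may assume that $vx,yu$ have colour 2 and $xu,vy$ have colour 3. We are done if $xy$ can take colour 3. If it cannot, then $y\in P_1\cup P_2$, so $vy$ is not forced. Hence $yu$ is forced, giving $u\in P_2$ and $y\in P_1$. Since $xu$ and $vy$ have colour 3, we get $x\in P_2$ and $v\in P_1$. This is (E2). ∎

In the next two subsections $p\to q$ is an arc of $S$, and $W=S-\{p,q\}$. Divide $W$ into four classes:

- $D$, the vertices that beat both $p$ and $q$;
- $M$, those that beat only $q$;
- $C$, those that beat only $p$;
- $U$, those that beat neither.

In a displayed ranking, each set is a tier, and $*$ is the tier of all unlisted vertices of $W$.

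### A.2 Part (a)

The version with "first" follows by taking converses. By adding vertices and, if necessary, exchanging voters 2 and 3, we may assume that $S$ has six vertices and $p\to q$. Consider the rankings
$$Z_1\ p\ Y\ q\ *,\qquad Z_2\ q\ *\ p,\qquad Z_3\ p\ *\ q .$$
They give a majority to every arc at $p$ or $q$ provided that
$$Z_1\cup Z_3=C\cup D\quad\text{and}\quad Z_1\cup Y\cup Z_2=M\cup D.$$
Every choice of $(Z_1,Y,Z_2,Z_3)$ below satisfies these equations, so we need only a good colouring of $W$.

First try $(D,\emptyset,M,C)$. By Lemma A.1 this works unless (E1) or (E2) holds for $D,M,C$.

**Exception (E2).** The two non-empty classes are $\{u,x\}$ and $\{v,y\}$. Use the following choice instead.

| classes | $(Z_1,Y,Z_2,Z_3)$ |
|---|---|
| $M=\{m,m'\}$ and $C$ | $(\emptyset,\{m\},\{m'\},C)$ |
| $D=\{d,d'\}$ and $C$ | $(\{d\},\emptyset,\{d'\},W)$ |
| $D=\{d,d'\}$ and $M$ | $(\{d\},\emptyset,W,\{d'\})$ |

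A tier equal to $W$ imposes no condition on $W$. So we are in the setting of Lemma A.1, with two singletons and a third set that is empty, $\{u,x\}$ or $\{v,y\}$. Neither exception holds for these sets.

**Exception (E1).** Use $(D,M,\emptyset,C)$ if $u\notin D$, and $(\emptyset,M\cup D,\emptyset,C\cup D)$ if $u\in D$. Since $v$ lies in $U$ or in the class of $u$, no voter opposes $uv$. Give it colour 2.

If $u\in C$, give colour 1 to the arcs into $x$ and $y$, and colour 3 to the arcs into $u$. This colouring is good.

Otherwise $\{x,y\}=\{c,w\}$, with $c\in C$ and $w\in D\cup M$. Give colour 1 to $cu$ and the arcs into $w$; only voter 1 can oppose these. Give colour 3 to $wu$ and the arcs into $c$; only voter 3 can oppose these. Each of the three cycles then uses all colours. ∎

### A.3 Part (b)

Assume that $S$ has five vertices. By taking converses, it is enough to put a given set of at most two vertices at the bottom of voter 3. Part (a) handles sets of size at most one.

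For the set $\{p,q\}$ with $p\to q$, each of the following lines gives a majority to every arc at $p$ or $q$:
$$\begin{array}{llll}
\text{(i)} & D\ p\ M\ q\ *, & \quad q\ C\ p\ *, & \quad *\ p\ q;\\
\text{(ii)} & p\ M\ q\ *, & \quad D\ q\ C\ p\ *, & \quad *\ p\ q.
\end{array}$$
In either line, each vertex of $W$ lies outside $*$ for at most one voter, so no arc of $W$ is opposed twice. A good colouring therefore exists unless $W$ is a cyclic triangle and one voter opposes two of its arcs.

That voter must place the three vertices in three different tiers, so $D$ is a single vertex. Its unique in-neighbour in $W$ must lie in $M$ for (i) to fail, and in $C$ for (ii) to fail. Hence one of the two lines succeeds. ∎

## Appendix B. Proof of Lemma 2.3

Adding unused rows if necessary, call the rows $1,\dots,5$; we relabel them freely. Ignore empty columns. Call columns of sizes one, two and three *singles*, *pairs* and *triples*. We use two facts.

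**(S1)** *A family of singles and pairs is a staircase if its distinct pairs, viewed as edges, form vertex-disjoint paths.* To see this, list the paths one after another. For three pairs, the condition fails only if they form a triangle or a *claw*, that is, three distinct pairs through one row.

**(S2)** *Two columns $X,Y$ form a staircase. Adding copies of a single $\{r\}$ preserves this, except possibly when $r\in X\cap Y$, $|X\cap Y|\ge2$, and neither column contains the other.* List $X\setminus Y$, then $X\cap Y$, then $Y\setminus X$, then the other rows. Outside the stated exception, $r$ can be put at an end of each of $X,Y$ that contains it. Note that the exception cannot occur if $Y$ is a pair.

In Cases 1 to 4, every column has size at most three.

**Case 1: no triple.** If there are at most four pairs, keep any two, or all if there are fewer. If there are five and two coincide, keep those two and one more. Five distinct pairs on five rows contain a path with three edges, which we keep. Trim the remaining pairs, of which there are at most two, in different rows. Then apply (S1).

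**Case 2: one triple.** There are at most three pairs. Keep two, or all if there are fewer. The kept pairs extend to a triangle or claw only if they have the form $12,13$, and then only by $23$, $14$ or $15$. The triple contains a pair other than these three. Trim it to that pair, trim the third pair (if any) in a different row, and apply (S1).

**Case 3: two triples $X,Y$.** Suppose first that there is at most one pair $e$. Trim both triples as follows, and apply (S1).

- If $|X\cap Y|=2$, trim both to $X\cap Y$.
- If $X=123$ and $Y=345$, trim them to $12$ and $34$.
- If $X=Y$, trim them to the two pairs through a row $m\in X$. Choose $m\in e$ if $e\subset X$, and $m\notin e$ otherwise.

The other possibility is that there are two pairs $e,f$ and no singles. If $e=f$, empty $Y$ and use (S2). If $e$ and $f$ are disjoint, empty $Y$, and place $e$ at one end of $X$ and $f$ at the other, with their rows outside $X$ just beyond those ends.

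If $e=12$ and $f=13$, trim both to $\{1\}$. By (S2) this works unless $X\ne Y$ and both contain $1$. In that event one of them, say $X$, is not $145$, and we empty $Y$ instead of trimming. Up to symmetry $X$ is $123$ or $124$, and we use the order $2,1,3,4,5$ or $3,1,2,4,5$ respectively.

**Case 4: three triples.** There is at most one other column, a single. By (S2), emptying a suitable triple works unless there is a single lying in all three triples and any two triples share exactly two rows. The columns are then $1$, $123$, $124$, and either $134$ or $125$.

Trim $123$ to $12$, and trim the last triple to $13$ or $15$ respectively. Use the order $3,1,2,4,5$ or $5,1,2,4,3$.

**Case 5: some column $X$ has size at least four.** The other columns have total size at most six. We claim that they form a staircase unless they are exactly

- (α) three pairs forming a triangle or a claw, or
- (β) a triple together with its three singles.

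If they are all singles and pairs, this is (S1). Otherwise let $Y$ be one of size at least three. If another has size at least two, then the columns besides $X$ and $Y$ are one triple, or one pair and at most one single, and (S2) applies. If only singles accompany $Y$, then outside (β) they occupy at most two rows of $Y$, and we put these at the ends of $Y$. This proves the claim, so outside (α) and (β) we empty $X$.

In (α) and (β) we have $|X|=4$, and we trim instead.

In (α), choose two pairs with a common row $r$ and trim both to $\{r\}$. Apply (S2) to $X$ and the third pair.

In (β), write the triple as $\{a,b,c\}$ with $a,b\in X$, and write $X=\{a,b,m,x\}$ with $m\ne c$. Trim $b$ from $X$ and $c$ from the triple, and begin the order with $b,a,m,x$. The only row interior to a column is $m$, and it carries no single. ∎
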